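\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{\mathrm{c}}(M)}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\phi}{\varphi}

\title[A short proof of Lipschitz transportation on manifolds]{A short proof of
Lipschitz transportation on manifolds under a second order Bakry-\'Emery condition}
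\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'opez-Rivera proved that, on a weighted Riemannian manifold satisfying
$\Gamma_2\geq\rho_1\Gamma$ and $\Gamma_3\geq\rho_2\Gamma_2$, every log-Lipschitz
perturbation of the weight measure is its image under a Lipschitz map, with a
dimension-free constant. We give a short proof, with a smaller constant. The two
hypotheses become two differential inequalities for one real function, and the key
estimate follows by integrating them. Neither a logarithmic Sobolev inequality nor
Herbst's argument is used. Stopping the integration early reduces the dependence on
the size of the perturbation from a double exponential to a single one, which is
the optimal order.
\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

Functional inequalities can be moved from one probability measure to another along
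a Lipschitz map. For instance, if $\mu$ satisfies Poincar\'e's inequality with
constant $c$, and a $C$-Lipschitz map $T$ pushes $\mu$ forward to $\nu$, then
\[
\Var_\nu(F)=\Var_\mu(F\circ T)\leq c\,C^2\int\abs{\nabla F}^2\,d\nu .
\]
It is therefore useful to construct such maps with $C$ independent of the dimension.

The model result is Caffarelli's contraction theorem \cite{Caf00}, on the optimal
map from a Gaussian measure to a uniformly log-concave one. Kim and Milman
\cite{KM12}, following Otto and Villani \cite{OV00}, built another map by reversing
a heat flow; see also \cite{MS22,Nee22}. Fathi, Mikulincer and Shenfeld \cite{FMS23}
used it to reach log-Lipschitz perturbations, on $\R^d$, on the sphere, and on
manifolds with suitable curvature bounds. The Euclidean case has since been
developed in \cite{BP24,CE25}, and for the optimal map in \cite{Gwo26}.

On a weighted manifold, L\'opez-Rivera \cite{LR23} obtained a Lipschitz map from two
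inequalities between the iterated gradients $\Gamma$, $\Gamma_2$ and $\Gamma_3$,
which are recalled in Section~\ref{section3}. The purpose of this note is to give a
simpler proof of that theorem. We prove it in the following form
(Theorem~\ref{thmmain} below).

\begin{thm*}
Let $(M,g)$ be a complete connected Riemannian manifold, let
$d\mu=e^{-W}d\mathrm{Vol}$ be a probability measure with $W$ smooth, and let
$\L=\Delta-\nabla W\cdot\nabla$. Suppose that, for some $\rho_1,\rho_2>0$ and all
$u\in\Cc$,
\begin{enumerate}[(i)]
\item $\Gamma_2(u)\geq\rho_1\Gamma(u)$;
\item $\Gamma_3(u)\geq\rho_2\Gamma_2(u)$.
\end{enumerate}
If $V$ is $K$-Lipschitz and $d\nu=e^{-V}d\mu$ is a probability measure, then $\nu$
is the image of $\mu$ under a map $T\colon M\to M$ with Lipschitz constant at most
\[
\exp\left(\frac{\pi}{2\sqrt{\rho_2}}\,K e^{\frac{K^2}{2\rho_1}}\right).
\]
\end{thm*}

The statement in \cite{LR23} has $\sqrt{2\pi}$ in place of the smaller number
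$\pi/2$, and asks that $V$ be smooth. The normalization of $\nu$ is assumed there
too, in the construction of the map, and is of course necessary.

Here is the idea. Put $f=e^{-V}$ and $\P_t=e^{t\L}$. As in all the works based on
\cite{KM12}, the task is to bound the Hessian of $\log\P_tf$. Fix $t$ and $x$, and
consider
\[
\psi(s)=\P_s\big((\P_{t-s}f)^2\big)(x),\qquad\text{for which formally}\qquad
\psi^{(n)}(s)=2^n\,\P_s\big(\Gamma_n(\P_{t-s}f)\big)(x).
\]
Hypothesis (i), through the classical gradient bound, gives
$0\leq\psi'(s)\leq2K^2e^{-2\rho_1(t-s)}\psi(s)$. Hypothesis (ii) says that
$\psi'''\geq2\rho_2\psi''$. Integrating both,
\begin{equation}
\label{eqidea}
\frac{e^{2\rho_2t}-1}{2\rho_2}\,\psi''(0)\;\leq\;\psi'(t)\;\leq\;2K^2\psi(t)
\;\leq\;2K^2e^{K^2/\rho_1}\,\psi(0).
\end{equation}
Since $\psi''(0)/\psi(0)=4\,\Gamma_2(\P_tf)/(\P_tf)^2$ and $\Gamma_2$ dominates the
squared Hessian, this is the required estimate.

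The line \eqref{eqidea} replaces the three propositions on $\Gamma_n$ in
\cite[Section 3.2]{LR23}, the local logarithmic Sobolev inequality, and the reverse
H\"older inequality obtained from it by Herbst's argument. In the construction of
the map, a Jacobian computation replaces the Fokker-Planck equation and the
uniqueness theorem for the continuity equation. We also justify the differentiation
of $\psi$ on a noncompact manifold, where $\P_{t-s}f$ is not compactly supported;
this point is not discussed in \cite{LR23}. Finally, \eqref{eqidea} may be stopped
at any time $s<t$, and a good choice of $s$ gives the Lipschitz constant
$\exp(4K/\sqrt{\rho_1}+2K^2/\rho_1)$; see Corollary~\ref{corsingle}.

The ingredients have a history. The function $\psi$ is the classical interpolation
of Bakry-\'Emery theory \cite{BE85,BGL14}, and higher iterated gradients were studied
by Ledoux \cite{Led95}. The first inequality in \eqref{eqidea} appears in the proof
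of Theorem~4.1 of Ledoux, Nourdin and Peccati \cite{LNP15}. Using a gradient bound
and Gr\"onwall's lemma instead of Herbst's argument is in the spirit of Ledoux's
semigroup proof of concentration \cite{Led92}. The reduction to a Hessian bound is
that of \cite{KM12,MS22,FMS23}. Our contribution is to close the whole estimate on
the one function $\psi$, and to leave the stopping time free.

\subsection{Organization}
Section~\ref{section2} lists the standard facts that we use. The Hessian estimate is
proved in Section~\ref{section3}, and the theorem in Section~\ref{section4}.
Section~\ref{section5} contains consequences and is not needed for the theorem.

\section{Preliminaries and notations}
\label{section2}

Throughout, $(M,g)$, $\mu$ and $\L$ are as in the theorem, and $d_g$ is the
Riemannian distance. We call $h\colon M\to(0,\infty)$ \emph{$K$-log-Lipschitz} if
$\log h$ is $K$-Lipschitz. The facts in this section require no curvature assumption.

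\subsection{The generator and its semigroup}
We refer to \cite[Chapter 3]{BGL14} and \cite{Gri09}. The operator $\L$ is
essentially self-adjoint on $\Cc\subset L^2(\mu)$, and we write $\L$ for its closure
as well. For $u\in\D(\L)$ we have $\int\abs{\nabla u}^2d\mu=-\int u\,\L u\,d\mu$.
The semigroup $\P_t=e^{t\L}$ preserves positivity and is a contraction on every
$L^p(\mu)$. For $h\in L^1(\mu)$,
\begin{equation}
\label{eqlimits}
\lim_{t\to0}\P_th=h,\qquad\lim_{t\to\infty}\P_th=\int_Mh\,d\mu
\qquad\text{in }L^1(\mu).
\end{equation}
For $h\in L^2(\mu)$, the function $\P_th(x)$ is a smooth solution of
$\partial_tu=\L u$ on $(0,\infty)\times M$, strictly positive if $h$ is. By the
spectral theorem, $t\mapsto\P_th$ is a smooth curve in each $\D(\L^k)$ for $t>0$.

\subsection{Approximation by compactly supported functions}
We use the following theorem of Chernoff \cite{Che73}. Let $D$ be a smooth, formally
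self-adjoint, first order differential operator on a Hermitian bundle over a
complete manifold, with principal symbol bounded on unit covectors. Then all powers
of $D$ are essentially self-adjoint on smooth compactly supported sections.

This applies to $D=d+d^*$ on differential forms, with the fibre metric multiplied by
$e^{-W}$. Here $D^2$ preserves the degree and equals $-\L$ on functions, so $\Cc$ is
a core for $\L^3$. As the graph norm of $\L^3$ controls the lower powers, for each
$u\in\D(\L^3)$ there are $u_j\in\Cc$ with
\begin{equation}
\label{eqcore}
\L^ku_j\longrightarrow\L^ku\quad\text{in }L^2(\mu),\qquad k=0,1,2,3.
\end{equation}
When $M$ is compact this subsection can be skipped, since the functions we
approximate already lie in $\Cc$.

\section{\texorpdfstring{$\Gamma$}{Gamma}-calculus along one interpolation}
\label{section3}

\subsection{Classical \texorpdfstring{$\Gamma$}{Gamma}-calculus}
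For smooth $u,v$ set $\Gamma_0(u,v)=uv$ and
\[
\Gamma_{n+1}(u,v)=\tfrac12\big(\L\Gamma_n(u,v)-\Gamma_n(\L u,v)-\Gamma_n(u,\L v)\big),
\]
and write $\Gamma_n(u)=\Gamma_n(u,u)$. Then $\Gamma(u):=\Gamma_1(u)=\abs{\nabla u}^2$,
and Bochner's formula reads
$\Gamma_2(u)=\abs{\nabla^2u}_{\mathrm{HS}}^2+(\Ric+\nabla^2W)(\nabla u,\nabla u)$.

From now on we assume (i), with $\rho_1>0$. This is the condition
$\mathrm{CD}(\rho_1,\infty)$, equivalent to $\Ric+\nabla^2W\succeq\rho_1g$. We need
two of its consequences. First, for every smooth $u>0$,
\begin{equation}
\label{eqhess}
\nabla^2\log u\;\preceq\;\frac{\nabla^2u}{u}\;\preceq\;\frac{\sqrt{\Gamma_2(u)}}{u}\,g .
\end{equation}
Second, we have Bakry's gradient bound
$\abs{\nabla\P_th}\leq e^{-\rho_1t}\P_t\abs{\nabla h}$ for $h\in\Cc$
\cite[Theorem 3.2.4]{BGL14}. It extends by density to the Sobolev space $H^1(\mu)$,
which contains all bounded Lipschitz functions. If $h$ is bounded and
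$K$-log-Lipschitz, then $\abs{\nabla h}\leq Kh$ almost everywhere, and therefore
\begin{equation}
\label{eqgrad}
\abs{\nabla\P_th}\leq Ke^{-\rho_1t}\,\P_th .
\end{equation}

\subsection{The third iteration}
We first make the formal derivatives of the introduction rigorous, replacing the
point $x$ by a test function. In this subsection $\rho_2$ may be any real number.

\begin{lem}
\label{lempsi}
Assume (ii). Let $h\in L^2(\mu)$, $t>0$ and $0\leq\phi\in\Cc$. Then
\[
\psi(s)=\int_M\P_s\phi\,(\P_{t-s}h)^2\,d\mu
\]
is smooth on $[0,t)$, and
\[
\psi'(s)=2\int_M\P_s\phi\,\abs{\nabla\P_{t-s}h}^2d\mu,\qquad
\psi''(0)=4\int_M\phi\,\Gamma_2(\P_th)\,d\mu,\qquad
\psi'''\geq2\rho_2\psi''.
\]
\end{lem}

\begin{proof}
Define $B_0(w,u,v)=\int wuv\,d\mu$ and
\[
B_{n+1}(w,u,v)=\tfrac12\big(B_n(\L w,u,v)-B_n(w,\L u,v)-B_n(w,u,\L v)\big).
\]
Thus $B_n$ is a linear combination of the integrals $\int\L^aw\,\L^bu\,\L^cv\,d\mu$
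with $a+b+c=n$. If $w,u,v$ are smooth and $w$ or $u$ has compact support, then
induction and integration by parts give
\begin{equation}
\label{eqB}
B_n(w,u,v)=\int_Mw\,\Gamma_n(u,v)\,d\mu .
\end{equation}

Take $w=\P_s\phi\geq0$ and $u=\P_{t-s}h$. The identity
$\P_s\phi=\phi+\int_0^s\P_r\L\phi\,dr$, applied to each $\L^k\phi$, shows that $w$ is
a smooth curve in $L^\infty(\mu)$, with derivatives $\L^kw=\P_s\L^k\phi$. Likewise
$u$ is a smooth curve in $L^2(\mu)$, with derivatives $(-\L)^ku$. By the product rule,
\[
\psi^{(n)}(s)=2^nB_n(w,u,u).
\]
At $s=0$ we have $w=\phi$, so \eqref{eqB} gives the formula for $\psi''(0)$. For the
other two claims, fix $s$ and choose $u_j$ as in \eqref{eqcore}. By \eqref{eqB} and (ii),
\[
B_1(w,u_j,u_j)=\int_Mw\abs{\nabla u_j}^2d\mu,\qquad
B_3(w,u_j,u_j)\geq\rho_2B_2(w,u_j,u_j).
\]
Both relations pass to the limit, because each $\L^aw$ is bounded and
\eqref{eqcore} also implies $\nabla u_j\to\nabla u$ in $L^2(\mu)$.
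\end{proof}

\begin{proposition}
\label{propmain}
Assume (i) and (ii), and let $h$ be bounded and $K$-log-Lipschitz. Let $0<s\leq t$,
and put $k(r)=Ke^{-\rho_1(t-r)}$. Then, everywhere on $M$,
\begin{equation}
\label{eqmain}
\frac{\Gamma_2(\P_th)}{(\P_th)^2}\;\leq\;
\frac{k(s)^2\,\exp\left(2\int_0^sk(r)^2\,dr\right)}{2\int_0^se^{2\rho_2r}\,dr}.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $s<t$. Let $\psi$ be as in Lemma~\ref{lempsi}. By
\eqref{eqgrad} we have $0\leq\psi'\leq2k^2\psi$, and $\psi'''\geq2\rho_2\psi''$ gives
$\psi''(r)\geq e^{2\rho_2r}\psi''(0)$. Hence
\[
\psi''(0)\int_0^se^{2\rho_2r}dr\;\leq\;\psi'(s)\;\leq\;2k(s)^2\psi(s)
\;\leq\;2k(s)^2\exp\left(2\int_0^sk(r)^2\,dr\right)\psi(0).
\]
Here $\psi''(0)=4\int\phi\,\Gamma_2(\P_th)\,d\mu$ and
$\psi(0)=\int\phi\,(\P_th)^2d\mu$. Since $\phi\geq0$ is arbitrary, \eqref{eqmain}
follows.
\end{proof}

\section{The diffusion transport map}
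\label{section4}

\subsection{Construction of the map}
The next lemma is the construction of Kim and Milman \cite{KM12}, with the limiting
argument of \cite{MS22,BP24}. We include a complete proof. The truncation in its
second step removes the need for any integrability estimate on $e^{-V}$.

\begin{lem}
\label{lemflow}
Assume (i). Let $\lambda\geq0$ be integrable on $(0,\infty)$, and suppose that
\[
\nabla^2\log\P_th\preceq\lambda(t)\,g
\]
for all $t>0$ and all bounded $K$-log-Lipschitz $h$. Put
$C=\exp\int_0^\infty\lambda(t)\,dt$. Then for every $K$-log-Lipschitz $f$ with
$\int f\,d\mu=1$, there is a $C$-Lipschitz map $T\colon M\to M$ with $T_\#\mu=f\mu$.
\end{lem}

\begin{proof}
\emph{Step 1: finite times.} Let $h$ be bounded and $K$-log-Lipschitz, let
$u_t=\P_th$, and let $0<\alpha<\beta$. Consider the flow
\[
\partial_tS_t=-(\nabla\log u_t)\circ S_t,\qquad S_\alpha=\mathrm{id},
\qquad t\in[\alpha,\beta].
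\]
The vector field is smooth and, by \eqref{eqgrad}, has norm at most $Ke^{-\rho_1t}$.
As $M$ is complete, its trajectories exist forwards and backwards on
$[\alpha,\beta]$. So each $S_t$ is a diffeomorphism of $M$, and
$d_g(x,S_t(x))\leq K/\rho_1$.

Let $J_t$ be the Jacobian of $S_t$ with respect to $\mu$. Liouville's formula and
the heat equation give
\[
\partial_t\log J_t=-(\L\log u_t)\circ S_t,\qquad
\partial_t\log(u_t\circ S_t)=\Big(\frac{\L u_t}{u_t}-\abs{\nabla\log u_t}^2\Big)\circ S_t
=(\L\log u_t)\circ S_t .
\]
Hence $(u_t\circ S_t)J_t=u_\alpha$, which means that $S_\beta$ pushes $u_\alpha\mu$
forward to $u_\beta\mu$.

For a tangent vector $v$, the vector $v_t=DS_t(v)$ satisfies
\[
\partial_t\abs{v_t}^2=-2\,\nabla^2\log u_t(v_t,v_t)\geq-2\lambda(t)\abs{v_t}^2,
\]
so $\abs{v_\beta}\geq\abs{v}/C$. Thus $S_\beta^{-1}$ is $C$-Lipschitz, moves points
by at most $K/\rho_1$, and pushes $u_\beta\mu$ forward to $u_\alpha\mu$.

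\emph{Step 2: the limit.} For $n\geq2$, apply Step 1 to $h=f_n:=\min(f,n)$, with
$\alpha=1/n$ and $\beta=n$, and let $T_n=S_\beta^{-1}$. For every bounded continuous
$\xi$,
\begin{equation}
\label{eqpush}
\int_M(\xi\circ T_n)\,\P_nf_n\,d\mu=\int_M\xi\,\P_{1/n}f_n\,d\mu .
\end{equation}
The maps $T_n$ are $C$-Lipschitz and $d_g(x,T_n(x))\leq K/\rho_1$. By the
Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a
$C$-Lipschitz map $T$. Moreover $\norm{\P_tf_n-\P_tf}_1\leq\norm{f_n-f}_1\to0$
uniformly in $t$, so \eqref{eqlimits} gives $\P_nf_n\to1$ and $\P_{1/n}f_n\to f$ in
$L^1(\mu)$. Passing to the limit in \eqref{eqpush} yields
$\int\xi\circ T\,d\mu=\int\xi f\,d\mu$.
\end{proof}

\subsection{The main result}

\begin{theorem}
\label{thmmain}
Assume (i) and (ii) with $\rho_1,\rho_2>0$. Let $V$ be $K$-Lipschitz, with
$\int e^{-V}d\mu=1$. Then there is a map $T\colon M\to M$ with $T_\#\mu=e^{-V}\mu$ and
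\[
\mathrm{Lip}(T)\leq\exp\left(\frac{\pi}{2\sqrt{\rho_2}}\,Ke^{\frac{K^2}{2\rho_1}}\right)
\leq\exp\left(\sqrt{\frac{2\pi}{\rho_2}}\,Ke^{\frac{K^2}{2\rho_1}}\right).
\]
\end{theorem}

\begin{proof}
Take $s=t$ in \eqref{eqmain}. Then $k(t)=K$ and $2\int_0^tk(r)^2dr\leq K^2/\rho_1$.
By \eqref{eqhess}, Lemma~\ref{lemflow} applies to $f=e^{-V}$ with
\[
\lambda(t)=Ke^{\frac{K^2}{2\rho_1}}\sqrt{\frac{\rho_2}{e^{2\rho_2t}-1}}\,.
\]
The substitution $y=\sqrt{e^{2\rho_2t}-1}$ gives
\[
\int_0^\infty\sqrt{\frac{\rho_2}{e^{2\rho_2t}-1}}\,dt
=\frac1{\sqrt{\rho_2}}\int_0^\infty\frac{dy}{1+y^2}=\frac{\pi}{2\sqrt{\rho_2}} .\qedhere
\]
\end{proof}

\section{Applications}
\label{section5}

\subsection{Removing one exponential}
For large $K$ it is better to take $s$ of order $K^{-2}$ in \eqref{eqmain}. The
positivity of $\rho_2$ is then no longer needed.

\begin{cor}
\label{corsingle}
Assume (i) with $\rho_1>0$, and that $\Gamma_3\geq-\kappa\Gamma_2$ on $\Cc$ for some
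$\kappa\geq0$. Let $V$ be $K$-Lipschitz, with $\int e^{-V}d\mu=1$. Then there is a
map $T$ with $T_\#\mu=e^{-V}\mu$ and
\[
\mathrm{Lip}(T)\leq\exp\left(\frac{4K}{\sqrt{\rho_1}}
+\frac{2K(K+\sqrt\kappa)}{\rho_1}\right).
\]
Under the hypotheses of Theorem~\ref{thmmain}, this holds with $\kappa=0$.
\end{cor}

\begin{proof}
Put $A=K^2+\rho_1+\kappa$ and use \eqref{eqmain} with $\rho_2=-\kappa$. Since
$k\leq K$ on $[0,t]$ and $\int_0^se^{-2\kappa r}dr\geq se^{-2\kappa s}$, its
right-hand side is at most $K^2e^{-2\rho_1t}e^{2As}/(2s)$. Choose $s$ by
$\frac1{2s}=\frac1{2t}+A$, so that $s<t$ and $2As\leq1$. By \eqref{eqhess},
Lemma~\ref{lemflow} applies with
\[
\lambda(t)=\sqrt e\,Ke^{-\rho_1t}\left(\frac1{\sqrt{2t}}+\sqrt{\rho_1}+K+\sqrt\kappa\right).
\]
Its integral is
\[
\sqrt e\left(\sqrt{\frac\pi2}+1\right)\frac K{\sqrt{\rho_1}}
+\sqrt e\,\frac{K(K+\sqrt\kappa)}{\rho_1},
\]
and the two numerical coefficients are less than $4$ and $2$. For the last claim,
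(i) and (ii) with $\rho_1,\rho_2>0$ imply $\Gamma_3\geq0$.
\end{proof}

\begin{remark}
The order $K^2$ in the exponent is optimal. The standard Gaussian measure on $\R$
satisfies (i) and (ii) with $\rho_1=\rho_2=1$. By an example of Neeman presented in
\cite[Section 1]{FMS23}, when $V(x)=-K\abs x+\mathrm{const}$ every transport map has
Lipschitz constant at least $e^{K^2/2}$.

Bounds of the order in Corollary~\ref{corsingle} were known in Euclidean settings and
on the sphere \cite{FMS23,BP24}. The authors of \cite{FMS23} expect one for their
general manifold theorem too, whose hypotheses differ from ours and are not treated
here. Conforti and Eichinger \cite{CE25} remark that an early stopping argument could
improve their Euclidean coupling estimate; our choice of $s$ is in the same spirit.
\end{remark}

\subsection{Transfer of functional inequalities}
Under (i), the measure $\mu$ satisfies the Poincar\'e and logarithmic Sobolev
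inequalities with constant $1/\rho_1$ \cite[Propositions 4.8.1 and 5.7.1]{BGL14}. Let
$C$ be the bound of Theorem~\ref{thmmain} or of Corollary~\ref{corsingle}, and let
$\nu=e^{-V}\mu$. Applying these inequalities to $F\circ T$ gives, for $F\in\Cc$,
\[
\Var_\nu(F)\leq\frac{C^2}{\rho_1}\int_M\abs{\nabla F}^2d\nu,\qquad
\Ent_\nu(F^2)\leq\frac{2C^2}{\rho_1}\int_M\abs{\nabla F}^2d\nu .
\]
In particular, the constants in \cite[Section 5.1]{LR23} can be taken singly
exponential in $K^2$.

\end{document}
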